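\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}

\title{Clique-intersecting families of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
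Suppose that any two members of a family of $r$-uniform hypergraphs on $n$ labeled vertices share a complete hypergraph on $t$ vertices. We prove that if $t>r\ge3$ and $t\ge5$, then the family has at most $2^{\binom nr-\binom tr}$ members, and that equality forces all members to contain one fixed clique. The remaining case $(r,t)=(3,4)$ was settled by Mani and Zhang, so the maximum is now known for every complete hypergraph of uniformity at least three.

We also study the conjecture that a family of graphs whose pairwise intersections have chromatic number at least $t$ has at most $2^{\binom n2-\binom t2}$ members. We prove it up to a factor of $1.14$ for every $t$. For $t\ge30$ we prove it exactly, in cross-intersecting form and with uniqueness and stability.
\end{abstract}

\maketitle

\section{Introduction}

Write $K_t^{(r)}$ for the complete $r$-uniform hypergraph, or $r$-graph, on $t$ vertices. A family $\cF$ of $r$-graphs on $n$ labeled vertices is \emph{$K_t^{(r)}$-intersecting} if the common edges of any two members contain a copy of $K_t^{(r)}$. We measure a family by its density $\mu(\cF)=|\cF|/2^{\binom nr}$. The simplest example is a \emph{$K_t^{(r)}$-umvirate}, the family of all $r$-graphs containing one fixed copy of $K_t^{(r)}$. It has density $2^{-\binom tr}$.

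\begin{problem}\label{prob:main}
Let $t>r\ge2$. Does every $K_t^{(r)}$-intersecting family have density at most $2^{-\binom tr}$?
\end{problem}

For triangles this is a 1976 conjecture of Simonovits and S\'os. Chung, Graham, Frankl, and Shearer \cite{CGFS} obtained the bound $1/4$ by entropy, and Ellis, Filmus, and Friedgut \cite{EFF} reached $1/8$ by Fourier analysis and conjectured a positive answer for all complete graphs. Berger and Zhao \cite{BZ} settled $K_4$. They closed their paper by asking about the tetrahedron $K_4^{(3)}$, a question they credit to the authors of \cite{EFF}. Mani and Zhang \cite{MZ} then settled $K_5$ and the tetrahedron, and Fang and Huang \cite{FH} recently settled $K_t$ for all sufficiently large $t$. Each of these sharp results comes from a dual solution to a linear program.

To our knowledge, the tetrahedron is the only case with $r\ge3$ that has been solved. We solve all the others. Call a pair $(\cF,\cG)$ \emph{cross-$K_t^{(r)}$-intersecting} if $F\cap G$ contains a copy of $K_t^{(r)}$ for all $F\in\cF$ and $G\in\cG$.

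\begin{theorem}\label{thm:hyper}
Let $t>r\ge3$ with $t\ge5$, and let $(\cF,\cG)$ be a cross-$K_t^{(r)}$-intersecting pair on any number of vertices.
\begin{itemize}
\item (\textbf{Upper bound}) We have $\min\{\mu(\cF),\mu(\cG)\}\le2^{-\binom tr}$. If $t\ge r+2$, then moreover $\mu(\cF)\mu(\cG)\le4^{-\binom tr}$.
\item (\textbf{Uniqueness}) Each bound is attained exactly when $\cF$ and $\cG$ are the same $K_t^{(r)}$-umvirate.
\end{itemize}
\end{theorem}

Together with \cite{MZ}, this answers Problem~\ref{prob:main} affirmatively for all $t>r\ge3$.

For graphs, a stronger statement than Problem~\ref{prob:main} is expected. Call $(\cF,\cG)$ a \emph{$t$-chromatic pair} if $\chi(F\cap G)\ge t$ for all $F\in\cF$ and $G\in\cG$. The intersections are now allowed to be triangle-free.

\begin{conjecture}\label{conj:chrom}
Every $t$-chromatic pair satisfies $\mu(\cF)\mu(\cG)\le4^{-\binom t2}$.
\end{conjecture}

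The case $\cF=\cG$ grew out of \cite{EFF} and appears in Ellis's list of problems \cite[Section~4]{Problems}. Berger and Zhao \cite{BZ} conjectured the version for pairs, along with uniqueness and stability, and proved it for $t\in\{3,4\}$. For general $t$, the best bound we know of for a single family is $2^{-(t-1)}$, which follows from the entropy argument of \cite{CGFS}; see \cite{Problems,Sason}.

\begin{theorem}\label{thm:chrom}
Let $t\ge2$ and let $(\cF,\cG)$ be a $t$-chromatic pair. Then $\mu(\cF)\mu(\cG)\le1.299\cdot4^{-\binom t2}$. If $t\ge30$, then the following hold.
\begin{itemize}
\item (\textbf{Upper bound}) $\mu(\cF)\mu(\cG)\le4^{-\binom t2}$.
\item (\textbf{Uniqueness}) This bound is attained exactly when $\cF$ and $\cG$ are the same $K_t$-umvirate.
\item (\textbf{Stability}) If $\mu(\cF)\mu(\cG)\ge(1-\epsilon)4^{-\binom t2}$ with $0\le\epsilon\le0.01$, then some $K_t$-umvirate $\cT$ satisfies $\mu(\cF\triangle\cT),\,\mu(\cG\triangle\cT)\le7\epsilon\,2^{-\binom t2}$.
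\end{itemize}
\end{theorem}

In particular, a single family has density less than $1.14\cdot2^{-\binom t2}$ for every $t$. For $5\le t\le29$ we do not obtain the exact constant.

Our proofs construct no new dual solutions. Instead we try to delete a vertex without decreasing the product of the two densities. We show that this can fail only if the families are nearly as constrained at that vertex as an umvirate is at a vertex of its clique. We then show that a large pair cannot have many such vertices. Tracking a product of densities under restrictions goes back at least to Frankl and R\"odl \cite{FR}. Related arguments, which expose one coordinate at a time, were used recently by Gillott \cite{Gillott} and by Kupavskii, Noskov, Sokolov, and Terekhov \cite{KNST}, who bound families intersecting in an arithmetic progression to within a constant factor. We use two outside results: Shearer's lemma \cite{CGFS}, and the spectral inequality of \cite{BZ} for $t\in\{3,4\}$. The latter is the only computer-assisted ingredient.

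\subsection*{Organization}
Section~\ref{sec:reduction} turns the deletion of a vertex into a question about two functions and proves two inequalities for such functions. Section~\ref{sec:approx} uses the first of them to obtain approximate bounds. The second gives the exact results: Theorem~\ref{thm:hyper} in Section~\ref{sec:hyper}, and Theorem~\ref{thm:chrom} in Section~\ref{sec:chrom}. Section~\ref{sec:further} lists some remaining questions.

\section{Reduction to a problem about two functions}\label{sec:reduction}

\subsection{Slicing at a vertex}
We write $a=\mu(\cF)$ and $b=\mu(\cG)$ throughout. Every pair we consider has $a+b\le1$, since $\cG$ cannot contain the complement of a member of $\cF$. We will work with two stronger inequalities, each depending on a positive parameter:
\[
(\mathrm H_c)\quad ab\le c(1-a-b),\qquad\qquad(\mathrm W_d)\quad ab^2\le d(1-b^2).
\]
Both become weaker as the parameter grows. With $K=1+1/c$, the inequality $(\mathrm H_c)$ is equivalent to each of
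\begin{equation}\label{eq:forms}
(1+a/c)(1+b/c)\le K,\qquad Kab\le(1-a)(1-b),\qquad 1-b\ge\frac{Ka}{1+a/c}.
\end{equation}
Since $\sqrt{(1-a)(1-b)}\le1-\sqrt{ab}$ and $b(1-b)\le1/4$, it implies
\begin{equation}\label{eq:conseq}
ab\le(1+\sqrt K)^{-2}\le c\qquad\text{and}\qquad ab^2\le c/4.
\end{equation}

\begin{definition}
A \emph{test space} is a probability space $(\Omega,\mu)$ with a symmetric relation $\sim$, such that the set $N(E)=\{y:x\sim y\text{ for some }x\in E\}$ has positive measure whenever $E$ does. Two sets $E,E'$ are \emph{separated} if $E'\cap N(E)=\varnothing$. We say that $\Omega$ satisfies $(\mathrm H_c)$ or $(\mathrm W_d)$ if the measures of any two separated sets do.
\end{definition}

Our test spaces are finite sets or intervals, and measurability will be evident. Given a pair $(\cF,\cG)$ on a vertex set $V$ and a vertex $v$, we will define \emph{slices} $\cF_x,\cG_y$. These are families on $V\setminus\{v\}$, indexed by the points of a test space, with the following properties.
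\begin{enumerate}[label=(S\arabic*)]
\item $\E_x\,\mu(\cF_x)=a$ and $\E_y\,\mu(\cG_y)=b$.
\item If $x\sim y$, then $(\cF_x,\cG_y)$ has the same intersection property as $(\cF,\cG)$.
\item For all $x$ and $y$, the pair $(\cF_x,\cG_y)$ has that property with $t-1$ in place of $t$.
\end{enumerate}

\begin{lemma}[Slicing by links]\label{lem:links}
Let $(\cF,\cG)$ be cross-$K_t^{(r)}$-intersecting, where $t>r\ge3$. Let $\Omega$ be the set of $(r-1)$-graphs on $V\setminus\{v\}$ with the uniform measure, and put $x\sim y$ if $x\cap y$ contains no $K_{t-1}^{(r-1)}$. Let $\cF_x$ consist of the $r$-graphs $F-v$, where $F\in\cF$ has link $x$ at $v$, and define $\cG_y$ likewise. Then \textup{(S1)--(S3)} hold. The separated pairs in $\Omega$ are exactly the cross-$K_{t-1}^{(r-1)}$-intersecting pairs.
\end{lemma}

\begin{proof}
The empty link is related to every point, so $\Omega$ is a test space. If $x\sim y$, then no common $K_t^{(r)}$ passes through $v$. In any case, deleting $v$ from a $K_t^{(r)}$ leaves at least a $K_{t-1}^{(r)}$. The remaining claims are immediate.
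\end{proof}

For graphs we slice in the opposite direction, fixing the edges away from $v$ first.

\begin{lemma}[Slicing by thresholds]\label{lem:thresholds}
Let $(\cF,\cG)$ be a $t$-chromatic pair, and let $q=t-1\ge2$. Let $\Omega_q=[0,1]$ with Lebesgue measure, and put $x\sim y$ if $x^{1/q}+y^{1/q}\ge1$. For a graph $H$ on $V\setminus\{v\}$, let $\alpha_{\cF}(H)$ be the proportion of its extensions to $V$ that lie in $\cF$. Put $\cF_x=\{H:\alpha_{\cF}(H)>x\}$, and define $\cG_y$ likewise. Then \textup{(S1)--(S3)} hold, and $\Omega_q$ satisfies $(\mathrm H_c)$ with $c=1/(4^q-2^{q+1})$.
\end{lemma}

\begin{proof}
Properties (S1) and (S3) are clear. For (S2), suppose that $H\in\cF_x$, that $H'\in\cG_y$, and that $H\cap H'$ has a proper coloring with classes $V_1,\dots,V_q$. Any extension of $H$ in $\cF$ and any extension of $H'$ in $\cG$ must share an edge from $v$ to each $V_i$. The traces on $V_i$ of the neighborhoods of $v$ in these extensions therefore form two set families whose densities satisfy $p_i+p_i'\le1$. By AM--GM,
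\[
x^{1/q}+y^{1/q}<\Bigl(\prod p_i\Bigr)^{1/q}+\Bigl(\prod p_i'\Bigr)^{1/q}\le1.
\]
So $x\not\sim y$, which proves (S2).

Separated sets in $\Omega_q$ have measures $s\le p^q$ and $s'\le(1-p)^q$ for some $p\in[0,1]$. Assume $ss'>0$ and put $w=(1-p)/p$. Expanding and using Cauchy--Schwarz, we get
\[
(1/s-1)(1/s'-1)\ge\bigl((1+w)^q-1\bigr)\bigl((1+1/w)^q-1\bigr)\ge(2^q-1)^2.
\]
This is the second form in \eqref{eq:forms}.
\end{proof}

\subsection{Two inequalities}
Properties (S2) and (S3) give a strong bound on related pairs of slices and a weak bound on all pairs. The next lemma says that the strong bound passes to the averages, provided the two bounds are not too far apart.

\begin{lemma}\label{lem:holder}
Let $\ell\in\{1,2\}$, $z>0$, and $R=(1+z)^\ell$. Suppose that the measures $s,s'$ of any two separated sets satisfy
\begin{equation}\label{eq:good}
(1+(R-1)s)(1+zs')^\ell\le R.
\end{equation}
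Let $f,g\ge0$ be bounded functions such that $f(x)g(y)^\ell$ is at most $1$ when $x\sim y$, and at most $R$ for all $x,y$. Then $(\E f)(\E g)^\ell\le1$.
\end{lemma}

\begin{proof}
We may assume $g\not\equiv0$ and rescale so that $\sup g=1$. Then $f\le R$. For $0<\xi<1$, the sets $E_\xi=\{f>R^\xi\}$ and $E'_\xi=\{g^\ell\ge R^{-\xi}\}$ are separated. Let $f_\xi$ equal $R$ on $E_\xi$ and $1$ elsewhere. Let $g_\xi$ equal $1$ on $E'_\xi$ and $1/(1+z)$ elsewhere. Then $f\le\exp\int_0^1\ln f_\xi\,d\xi$ and $g\le\exp\int_0^1\ln g_\xi\,d\xi$ pointwise. By H\"older's inequality and \eqref{eq:good},
\[
(\E f)(\E g)^\ell\le\exp\int_0^1\ln\bigl((\E f_\xi)(\E g_\xi)^\ell\bigr)\,d\xi\le1.\qedhere
\]
\end{proof}

For the exact results, the ratio between the two bounds is slightly too large for Lemma~\ref{lem:holder}. The next proposition describes the obstruction. When $\gamma=0$, its hypothesis just says that $f(x)g(y)\le1$ for $x\sim y$.

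\begin{proposition}\label{prop:key}
Let $\gamma\ge0$, and let $f,g\ge0$ be bounded functions of mean $1$ on a test space, not both almost everywhere constant. Suppose that whenever $x\sim y$,
\begin{align*}
f(x)\ge1&\implies g(y)(f(x)+\gamma)\le1+\gamma,\\
g(y)\ge1&\implies f(x)(g(y)+\gamma)\le1+\gamma.
\end{align*}
Then there are separated sets $E=\{f>u\}$ and $E'=\{g>u'\}$ of positive measure, with $u,u'>1$, such that
\[
\int_E(f+\gamma)\,d\mu\int_{E'}(g+\gamma)\,d\mu\ \ge\ \mu(N(E))\,\mu(N(E')).
\]
\end{proposition}

\begin{proof}
Put $T_f=\E(f-1)_+=\E(1-f)_+$, and define $T_g$ likewise. For $0<\tau<1$ let $E_\tau=\{f-1>\tau(f+\gamma)\}$. By hypothesis, $1-g>\tau$ on $N(E_\tau)$. Hence
\[
T_f=\int_0^1\int_{E_\tau}(f+\gamma)\,d\mu\,d\tau
\qquad\text{and}\qquad
T_g\ge\int_0^1\mu(N(E_\tau))\,d\tau.
\]
Thus $T_f>0$ implies $T_g>0$. The converse holds by symmetry, so both are positive. Comparing the two integrals, we find a set $E=E_\tau$ of positive measure with
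\[
\int_E(f+\gamma)\,d\mu\ge\frac{T_f}{T_g}\,\mu(N(E)).
\]
Exchanging $f$ and $g$ gives a set $E'$ with the reciprocal ratio, and we multiply the two inequalities. The sets are separated because $g<1$ on $N(E)$ and $g>1$ on $E'$.
\end{proof}

\section{How to bound unbalanced pairs}\label{sec:approx}

The sets produced by Proposition~\ref{prop:key} may have very different sizes. We therefore need the inequalities $(\mathrm H_c)$ and $(\mathrm W_d)$, although not with the best constants. We start from the following result.

\begin{theorem}[Berger and Zhao \cite{BZ}]\label{thm:BZ}
For $t\in\{3,4\}$, every $t$-chromatic pair satisfies
\[
\bigl(2^{\binom t2}-1\bigr)\,ab\le\sqrt{a(1-a)b(1-b)}.
\]
Equivalently, $(\mathrm H_{1/48})$ holds for $t=3$, and $(\mathrm H_{1/3968})$ holds for $t=4$.
\end{theorem}

This is the inequality reached at the Plancherel step in the proof of \cite[Proposition~2.1]{BZ}, applied to the dual solutions of \cite[Section~4]{BZ}. The next lemma lets us increase $t$.

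\begin{lemma}\label{lem:recursion}
Consider either of our two intersection properties, with parameter $t$, and let $\Omega$ range over the test spaces used to slice it.
\begin{enumerate}[(a)]
\item Suppose that $\Omega$ satisfies $(\mathrm H_{c_0})$, and that all pairs with parameter $t-1$ have $ab\le m$. Then all pairs with parameter $t$ satisfy $(\mathrm H_c)$ with $c=mc_0$.
\item Suppose that, for some $z>0$, the measures of separated sets in $\Omega$ satisfy
\begin{equation}\label{eq:z}
s(1+zs')^2\le(1-s')\Bigl(1+\frac{z}{z+2}\,s'\Bigr),
\end{equation}
and that all pairs with parameter $t-1$ have $ab^2\le m'$. Then all pairs with parameter $t$ satisfy $(\mathrm W_d)$ with $d=m'/(z^2+2z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on $n$. If $n<t$, then one family is empty and both claims hold.

For (a), put $f(x)=1+\mu(\cF_x)/c$ and $g(y)=(1+\mu(\cG_y)/c)/(1+1/c)$. By (S2) and induction, $f(x)g(y)\le1$ when $x\sim y$. By (S3), we always have
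\[
f(x)g(y)\le\frac{1+1/c+m/c^2}{1+1/c}\le1+\frac1{c_0}.
\]
Apply Lemma~\ref{lem:holder} with $\ell=1$ and $z=1/c_0$, and use (S1).

For (b), put $f(x)=1+\mu(\cF_x)/d$ and $g(y)=\mu(\cG_y)$. Then $f(x)g(y)^2$ is at most $1$ when $x\sim y$, and is always at most $1+m'/d=(1+z)^2$. For $\ell=2$, condition \eqref{eq:good} rearranges to \eqref{eq:z}. Lemma~\ref{lem:holder} gives $(1+a/d)b^2\le1$, which is $(\mathrm W_d)$.
\end{proof}

\begin{proposition}\label{prop:graphs}
For $t\ge4$, every $t$-chromatic pair satisfies $(\mathrm H_c)$ and $(\mathrm W_d)$ with
\[
c=1.299\cdot4^{-\binom t2},\qquad d=\frac{0.72}{t}\,4^{-\binom t2}.
\]
For $t=4$ one may take $c=1/3968$ and $d=1/23040$.
\end{proposition}

\begin{proof}
For $t=4$, Theorem~\ref{thm:BZ} gives the stated $c$, and \eqref{eq:conseq} gives $ab\le4^{-6}$. By Lemmas~\ref{lem:thresholds} and~\ref{lem:recursion}(a), for $t\ge5$ we may take
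\[
c=4^{-\binom t2}\prod_{q=4}^{t-1}(1-2^{1-q})^{-1}.
\]
The corresponding infinite product equals $1.2985\ldots$.

Next we check \eqref{eq:z} in $\Omega_q$. Write $s'=w^q$ and $p=1-w$, so that $s\le p^q$. It suffices to show that $p^q(1+zw^q)^2\le1-w^q$. We use the bound $pw^2\le4/27$.

For $q=3$, take $z=10$. Then $p(1+10w^3)\le1+w/2\le\sqrt{1+w+w^2}$, which suffices because $1-w^3=p(1+w+w^2)$. By Theorem~\ref{thm:BZ} and \eqref{eq:conseq}, $3$-chromatic pairs have $ab^2\le1/192$. So Lemma~\ref{lem:recursion}(b) gives $d=1/23040\le0.18\cdot4^{-6}$ for $t=4$.

For $q\ge4$, take $z=(27/4)^{(q-1)/2}$. Then $p^{(q-1)/2}(1+zw^q)\le p+w=1$, which suffices because $p\le1-w^q$. Here $z^2+2z\ge\frac43\cdot4^q$. Thus each further step multiplies $4^{\binom t2}d$ by at most $3/4$, which is less than $(t-1)/t$.
\end{proof}

This proves the first assertion of Theorem~\ref{thm:chrom}, as the cases $t=2,3$ follow from $a+b\le1$ and Theorem~\ref{thm:BZ}. We turn to hypergraphs, for which we write
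\[
k=\binom tr,\qquad\kappa=\binom{t-1}{r-1},\qquad\text{so that}\qquad\binom{t-1}r=k-\kappa,\qquad rk=t\kappa.
\]

\begin{proposition}\label{prop:hyperapprox}
Let $(\cF,\cG)$ be cross-$K_t^{(r)}$-intersecting, where $r\ge2$.
\begin{enumerate}[(a)]
\item If $t=r+1$, then $(\mathrm H_c)$ holds with $c=\frac43\cdot4^{-k}$.
\item Let $t\ge r+2$, and assume Theorem~\ref{thm:hyper} for all cliques with fewer than $t$ vertices. Then $(\mathrm H_c)$ and $(\mathrm W_d)$ hold with $c=(4/3)^{r-1}4^{-k}$ and $d=\frac{0.72}t4^{-k}$. If $r\ge3$, one may replace $0.72$ by $0.45$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $r=2$, use Theorem~\ref{thm:BZ} and Proposition~\ref{prop:graphs}. Let $r\ge3$ and induct on $t$. Part (a) follows from Lemma~\ref{lem:recursion}(a) with $m=1/4$.

For (b), the inductive hypothesis says that the space of links satisfies $(\mathrm H_{c_0})$ and $(\mathrm W_{d_0})$ with $c_0=(4/3)^{r-2}4^{-\kappa}$ and $d_0=\frac{0.72}{t-1}4^{-\kappa}$. For $K_{t-1}^{(r)}$ we may take
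\[
m=\tfrac43\cdot4^{\kappa-k},\qquad m'=\tfrac13\cdot4^{\kappa-k}.
\]
If $t=r+2$, this follows from (a) and \eqref{eq:conseq}. Otherwise it follows from Theorem~\ref{thm:hyper} and induction. Lemma~\ref{lem:recursion}(a) now gives the stated $c$.

Let $z=\sqrt{2/(3d_0)}$. Since $\kappa\ge\binom{t-1}2$ and $t\ge5$, we have $c_0z\le(4/3)^{t-4}\sqrt{t-1}\,2^{-\kappa}\le1/20$. We check \eqref{eq:z}. If $2z+z^2s'\le1/c_0$, then $s(1+zs')^2\le s(1+s'/c_0)\le1-s'$ by $(\mathrm H_{c_0})$. Otherwise $z\ge zs'\ge18$, and $(\mathrm W_{d_0})$ gives
\[
s(1+zs')^2\le(19/18)^2z^2d_0(1-s'^2)\le\tfrac34(1-s')(1+s'),
\]
which again implies \eqref{eq:z}. Lemma~\ref{lem:recursion}(b) yields $d\le\frac32m'd_0=\frac{0.36}{t-1}4^{-k}\le\frac{0.45}t4^{-k}$.
\end{proof}

\section{Selecting a vertex to delete}\label{sec:hyper}

In this section we prove Theorem~\ref{thm:hyper}, so $t>r\ge3$ and $t\ge5$. Small vertex sets can be handled directly.

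\begin{lemma}\label{lem:small}
If $n\le t+1$ and $ab\ge4^{-k}$, then $\cF=\cG$ is an umvirate.
\end{lemma}

\begin{proof}
This is clear for $n\le t$, so let $n=t+1$. For an $r$-graph $H$, let $Z(H)$ be the set of vertices $u$ for which $H-u$ is complete. Then $Z(F)\cap Z(G)\ne\varnothing$ for all $F\in\cF$ and $G\in\cG$. For a uniformly random $H$, the set $Z(H)$ contains a given vertex with probability $2^{-k}$. It contains two given vertices with probability $\eta2^{-k}$, where $\eta=2^{-\kappa}$. Since $\kappa\ge t-1\ge4$, we have $\binom{t+1}2\eta<1$.

Call $u$ \emph{special} for a family if $Z(H)=\{u\}$ for some member $H$. If neither family has a special vertex, then $a,b<2^{-k}$. Suppose that $\cF$ has $i\ge1$ special vertices and $\cG$ has none. Then $a<(i+1)2^{-k}$. Every $Z(G)$ contains these $i$ vertices and has size at least two, so $b\le t\eta2^{-k}$ if $i=1$, and $b\le\eta2^{-k}$ if $i\ge2$. In both cases $ab\le2t\eta4^{-k}<4^{-k}$. By symmetry, it follows that both families have a special vertex. It must be the same vertex, so both families lie in one umvirate. As $ab\ge4^{-k}$, they are equal to it.
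\end{proof}

For larger $n$, we choose a vertex whose link carries little information.

\begin{lemma}\label{lem:vertex}
Let $n\ge t+2$ and $ab\ge4^{-k}$. Suppose that the space of links satisfies $(\mathrm H_{c_0})$, and put $K=1+1/c_0$. Then there is a vertex $v$ such that the functions $f(x)=\mu(\cF_x)/a$ and $g(y)=\mu(\cG_y)/b$ have the following property. For all separated sets $E,E'$, the masses $\nu=\int_Ef\,d\mu$ and $\nu'=\int_{E'}g\,d\mu$ satisfy
\begin{equation}\label{eq:budget}
(\nu+\nu'-1)\log_2K\le\frac{2t\kappa}{t+2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be a uniformly random member of $\cF$. Its entropy is $\binom nr-\log_2(1/a)$, and its link at $v$ has entropy $\binom{n-1}{r-1}-\E[f\log_2f]$. Each edge lies in $r$ links, so Shearer's lemma \cite{CGFS} says that the entropies of the links sum to at least $r$ times the entropy of $F$. Thus the quantities $\E[f\log_2f]$ sum to at most $r\log_2(1/a)$ over all vertices. The same holds for $\cG$, so some $v$ has
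\[
\E[f\log_2f]+\E[g\log_2g]\le\frac{2rk}n\le\frac{2t\kappa}{t+2}.
\]
For a positive function $\varphi$, Jensen's inequality gives $\E[f\log_2f]\ge\E[f\log_2\varphi]-\log_2\E\varphi$. Taking $\varphi=K$ on $E$ and $\varphi=1$ elsewhere, we obtain
\[
\E[f\log_2f]\ge\nu\log_2K-\log_2(1+\mu(E)/c_0).
\]
Add the corresponding bound for $g$ and apply the first form in \eqref{eq:forms}.
\end{proof}

Both cases below proceed by induction on $n$ and slice at this vertex. \emph{It suffices to show that $f$ and $g$ are constant.} Indeed, all slices then have densities $a$ and $b$. By (S2) and induction, $\cF_x=\cG_y$ is an umvirate whenever $x\sim y$. The empty link is related to every link, so all slices are the same umvirate, and $\cF=\cG$ is an umvirate as well.

\subsection{The case $t\ge r+2$}
We prove that $ab\ge4^{-k}$ forces $\cF=\cG$ to be an umvirate. We may assume the theorem for smaller $t$. By Lemma~\ref{lem:small}, we may also assume that $n\ge t+2$ and that the claim holds for smaller $n$. By Section~\ref{sec:approx}, the space of links satisfies $(\mathrm H_{c_0})$ and $(\mathrm W_{d_0})$, with values specified below.

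Suppose that $f$ and $g$ are not both constant. By induction, $f(x)g(y)\le1$ for $x\sim y$. Apply Proposition~\ref{prop:key} with $\gamma=0$ to obtain sets $E,E'$, and put
\[
s=\mu(E),\qquad s'=\mu(E'),\qquad\sigma=1-\mu(N(E')),\qquad\sigma'=1-\mu(N(E)).
\]
Then $s\le\sigma$ and $s'\le\sigma'$, and both $(s,\sigma')$ and $(\sigma,s')$ are measures of separated sets. With $R=\max f\cdot\max g$, we have
\begin{equation}\label{eq:masses}
Rss'\ge\nu\nu'\ge(1-\sigma)(1-\sigma')>0.
\end{equation}
In particular,
\begin{equation}\label{eq:sum}
\nu+\nu'-1\ge2\sqrt{(1-\sigma)(1-\sigma')}-1.
\end{equation}
We will show that $\sigma+\sigma'$ is so small that this contradicts \eqref{eq:budget}.

Let $\delta<1$ be an upper bound for $Rd_0$. By $(\mathrm W_{d_0})$ we have $s\sigma'^2/(1-\sigma')\le d_0(1+\sigma')$. The third form in \eqref{eq:forms} gives $s'/(1-\sigma)\le s'+c_0\le\sigma'+c_0$. Multiplying these bounds and using \eqref{eq:masses}, we get
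\[
\sigma'^2\le\delta(1+\sigma')(\sigma'+c_0).
\]
With $\sigma_0=\delta/(1-\delta)$, this implies $\sigma'(\sigma'-\sigma_0)\le2c_0\sigma_0$, and so $\sigma'\le\sigma_0+2c_0$. The same holds for $\sigma$. Moreover, $(\mathrm H_{c_0})$ gives $s\sigma'\le c_0(1-\sigma')$ and $s'\sigma\le c_0(1-\sigma)$, which we again combine with \eqref{eq:masses}. Altogether,
\begin{equation}\label{eq:sigma}
\sigma,\sigma'\le\frac\delta{1-\delta}+2c_0,\qquad\sigma\sigma'\le c_0^2R.
\end{equation}
Note that $\sigma+\sigma'\le\sigma_1+\sigma\sigma'/\sigma_1$ for any common upper bound $\sigma_1>0$.

First let $t=5$, so that $r=3$ and $\kappa=6$. Proposition~\ref{prop:graphs} allows $c_0=1/3968$ and $d_0=1/23040$. By (S3), Proposition~\ref{prop:hyperapprox}(a), and \eqref{eq:conseq},
\[
R\le4^{10}(1+\sqrt{193})^{-2}<4730.
\]
Take $\delta=0.2053$. Then \eqref{eq:sigma} gives $\sigma,\sigma'\le0.259$ and $\sigma+\sigma'\le0.261$. By \eqref{eq:sum}, the left side of \eqref{eq:budget} is at least $0.719\log_23969>8.59$. The right side is $60/7<8.58$, a contradiction.

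Now let $t\ge6$. Take $c_0=(4/3)^{r-2}4^{-\kappa}$, and recall that $2\kappa\ge(t-1)(t-2)$. If $r=3$, then $R\le4^\kappa$ by (S3) and the theorem for $t-1$, and we take $d_0=\frac{0.72}{t-1}4^{-\kappa}$. If $r\ge4$, then $R\le\frac43\cdot4^\kappa$, and we take $d_0=\frac{0.45}{t-1}4^{-\kappa}$. In both cases $\delta=0.72/(t-1)$ is admissible, and $\delta/(1-\delta)\le1.35/(t+2)$. Both $c_0$ and $c_0^2R$ are at most $(4/3)^{2t-7}4^{-\kappa}\le10^{-3}(t+2)^{-2}$. Hence
\[
\sigma+\sigma'\le\frac{1.36}{t+2}\le0.17.
\]
For $0\le u\le0.17$ we have $2\sqrt{1-u}-1\ge1-1.05u$. Also $\log_2K\ge2\kappa-0.42(t-4)\ge2\kappa\bigl(1-\frac{0.5}{t+2}\bigr)$. Therefore the left side of \eqref{eq:budget} is at least
\[
2\kappa\Bigl(1-\frac{1.43}{t+2}\Bigr)\Bigl(1-\frac{0.5}{t+2}\Bigr)>\frac{2t\kappa}{t+2},
\]
which is again a contradiction.\qed

\subsection{The case $t=r+1$}
Now $k=t\ge5$ and $\kappa=k-1$. We replace the product of the densities by a quantity that favors balanced pairs. Put
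\[
h=3\cdot2^{k-2},\qquad w=\frac{2h}3,\qquad c=\frac3{4h^2},\qquad c_0=\frac3{h^2},\qquad K=1+\frac{h^2}3.
\]
By Proposition~\ref{prop:hyperapprox}(a), our pair satisfies $(\mathrm H_c)$ and the space of links satisfies $(\mathrm H_{c_0})$. Let $A=1+a/c$ and $B=1+b/c$. On this scale, the density $2^{-k}$ corresponds to $h+1$. Define
\[
\Phi(A,B)=AB+w\min\{A,B\},\qquad D=\Phi(h+1,h+1).
\]
We prove by induction on $n$ that \emph{$\Phi(A,B)\ge D$ forces $\cF=\cG$ to be an umvirate}. Since $\Phi$ is increasing, this implies the theorem.

Assume $A\le B$ and $\Phi(A,B)\ge D$. We first claim that
\begin{equation}\label{eq:range}
A\ge h/2+4,\qquad ab\ge4^{-k},\qquad AB\ge(h+1)^2,\qquad B\ge h+1.
\end{equation}
By $(\mathrm H_c)$ we have $AB\le1+4h^2/3$, so $wA\ge h^2/3+8h/3$, which is the first bound. If the second failed, then $u=A-1$ would satisfy $h/2\le u<h$ and $B-1<h^2/u$. This would give
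\[
\Phi(A,B)<(u+1)(h^2/u+1+w)=D-(h-u)(1+w-h/u)<D.
\]
The last two bounds follow from the second by AM--GM. By Lemma~\ref{lem:small}, we may now assume that $n\ge t+2$ and use Lemma~\ref{lem:vertex}.

Suppose that $f$ and $g$ are not both constant. Let $X=1+\mu(\cF_x)/c$ and $Y=1+\mu(\cG_y)/c$, and put $\gamma=w/B$. If $x\sim y$, then $\Phi(X,Y)\le D\le\Phi(A,B)=AB(1+\gamma)$ by induction. If in addition $X\ge A$, then $Y\le B$. Hence $AY/B\le\min\{X,Y\}$, and so $Y(X+\gamma A)\le\Phi(X,Y)$. If instead $Y\ge B$, then $X\le A\le Y$, and so $X(Y+\gamma B)=\Phi(X,Y)$. Thus Proposition~\ref{prop:key} applies to $X/A$ and $Y/B$.

Let $E,E'$ be the resulting sets, with measures $s,s'$. Let $U$ be the average of $X-1$ on $E$, and let $U'$ be the average of $Y-1$ on $E'$. By (S3), $U+U'\le1/c=4h^2/3$. Put
\[
p=\frac{U+1}A+\gamma,\qquad p'=\frac{U'+1}B+\gamma,\qquad S=1+\frac s{c_0},\qquad S'=1+\frac{s'}{c_0}.
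\]
By \eqref{eq:forms} we have $\mu(N(E))\ge Ks/S$, $\mu(N(E'))\ge Ks'/S'$, and $SS'\le K$. Proposition~\ref{prop:key} therefore gives $pp'SS'\ge K^2$, and hence $pp'\ge K$. It follows that
\[
(U+1+w)(U'+1+w)\ge ABpp'\ge K(h+1)^2.
\]
Let $U_0=h^2/3-h/2$ and $U_1=h^2+h/2$, so that $U_0+U_1=4h^2/3$. Since
\[
K(h+1)^2-(U_0+1+w)(U_1+1+w)=\tfrac19h^3-\tfrac7{36}h^2+\tfrac23h>0,
\]
we have $U,U'\ge U_0$. So $(U,U')$ lies in the triangle with vertices $(U_0,U_0)$, $(U_0,U_1)$, and $(U_1,U_0)$.

The averages of $f$ on $E$ and of $g$ on $E'$ are $\lambda=U/(A-1)$ and $\lambda'=U'/(B-1)$. By AM--GM, together with the inequality $2/\sqrt{uu'}\ge4-u-u'$,
\[
\frac{\nu+\nu'}{c_0}+\lambda+\lambda'=\lambda S+\lambda'S'\ge2K\sqrt{\frac{\lambda\lambda'}{pp'}}\ge K\Bigl(4-\frac p\lambda-\frac{p'}{\lambda'}\Bigr).
\]
Here $p/\lambda\le1-1/A+(1+wA/B)/U$ and $p'/\lambda'\le1-1/B+(1+w)/U'$. Consequently $\nu+\nu'-1\ge1-c_0(\Delta-2)$, where
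\[
\Delta=\Bigl(\frac U{A-1}-\frac KA\Bigr)+\Bigl(\frac{U'}{B-1}-\frac KB\Bigr)+K\Bigl(\frac{1+wA/B}U+\frac{1+w}{U'}\Bigr).
\]
This is convex in $(U,U')$, so it suffices to bound it at the three vertices of the triangle.

First let $k=5$. Then $w=16$, $K=193$, $U_0=180$, and $U_1=588$. Also $16\le A\le\sqrt{769}<28$ and $B\ge25$. For $u\ge16$, the function $180/(u-1)-193/u$ is negative, and $588/(u-1)-193/u$ is decreasing. It follows that $\Delta<37$ at $(U_0,U_0)$ and $\Delta<41$ at $(U_0,U_1)$. At $(U_1,U_0)$ we have
\[
\Delta\le\frac{588}{A-1}-\frac{193}A+\frac{193}{588}\Bigl(1+\frac{16A}{25}\Bigr)+\frac{193\cdot17}{180}.
\]
The right side is decreasing on $[16,28]$ and is less than $49.1$ at $A=16$. Thus the left side of \eqref{eq:budget} is at least $(1-47.1/192)\log_2193>5.72$. This exceeds $40/7$, a contradiction.

Now let $k\ge6$, so that $h\ge48$. Then
\[
\Delta\le\frac{2U+U'}h+(1+w)\Bigl(\frac KU+\frac K{U'}\Bigr).
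\]
Using $1+w\le11h/16$, $K/U_0\le1.034$, and $K/U_1\le1/3$, we get $\Delta\le3.3h$ at all three vertices. Hence $\nu+\nu'-1\ge1-10/h$. Since $\log_2K\ge2\kappa-0.42$, inequality \eqref{eq:budget} implies
\[
\Bigl(1-\frac{10}h\Bigr)\Bigl(1-\frac{0.21}{k-1}\Bigr)\le1-\frac2{k+2}.
\]
For $k=6$ the left side exceeds $0.758$, while the right side is $0.75$. For $k\ge7$ each factor on the left exceeds $1-1/(k+2)$. This contradiction completes the proof of Theorem~\ref{thm:hyper}.\qed

\section{The chromatic problem}\label{sec:chrom}

For graphs we have no counterpart of Lemma~\ref{lem:vertex}, and we bound the number of essential vertices differently. Write $M_t=4^{-\binom t2}$ and $q=t-1$, so that $M_{t-1}=4^qM_t$. We already know that every $t$-chromatic pair has $ab\le1.3M_t$. For a family $\cH$, let $\cH^v=\{H-v:H\in\cH\}$, with density taken among graphs on $V\setminus\{v\}$.

Given a $t$-chromatic pair $(\cA,\cB)$, put
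\[
\|\cC\|=\mu(\cC)+\mu(\cC\cap\cA),\qquad\|\cD\|'=\mu(\cD)+\mu(\cD\cap\cB).
\]
An \emph{optimizer} for $(\cA,\cB)$ is a $t$-chromatic pair $(\cC,\cD)$ on the same vertex set that maximizes $\|\cC\|\,\|\cD\|'$. It satisfies
\begin{equation}\label{eq:opt}
4\mu(\cC)\mu(\cD)\ge\|\cC\|\,\|\cD\|'\ge4\mu(\cA)\mu(\cB).
\end{equation}
A vertex is \emph{relevant} if membership in $\cC$ or in $\cD$ depends on the edges at that vertex.

\begin{lemma}\label{lem:optimizer}
Let $t\ge29$, let $(\cA,\cB)$ be a $t$-chromatic pair with $\mu(\cA)\mu(\cB)\ge0.98M_t$, and let $(\cC,\cD)$ be an optimizer. Then there are at least $t$ relevant vertices, and each relevant vertex $v$ has the following properties.
\begin{enumerate}[(a)]
\item There are $x,y>0$ with $xy\le4^{-q}$ such that every family $\cH$ satisfies
\[
\mu(\cC\cap\cH)\le x\mu(\cH^v)+0.005\mu(\cC),\qquad\mu(\cD\cap\cH)\le y\mu(\cH^v)+0.005\mu(\cD).
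\]
\item $\mu(\cA^v)\ge100t\,\mu(\cA)$ and $\mu(\cB^v)\ge100t\,\mu(\cB)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting all edges at irrelevant vertices from a member of $\cC$ leaves a member of $\cC$, which has chromatic number at least $t$. So there are at least $t$ relevant vertices.

Let $v$ be relevant, and slice $(\cC,\cD)$ at $v$ as in Lemma~\ref{lem:thresholds}. We regard each slice as a family on $V$ by allowing arbitrary edges at $v$. Keep the relation on $\Omega_q$, but use the probability measure $\pi$ given by $\pi([0,u])=2u/(1+u)$. Its density is at least $1/2$. Put $\alpha=\alpha_{\cC}$ and $\beta=\min\{\alpha_{\cC},\alpha_{\cA}\}$. Since
\[
\frac{2\alpha(1+\beta)}{1+\alpha}-\alpha-\beta=\frac{(\alpha-\beta)(1-\alpha)}{1+\alpha}\ge0,
\]
the integral
\[
I=\int\|\cC_u\|\,d\pi(u)=\E\Bigl[\frac{2\alpha(1+\alpha_{\cA})}{1+\alpha}\Bigr]
\]
satisfies $\|\cC\|\le I\le4\mu(\cC)$. Put $f(u)=\|\cC_u\|/I$, and define $g$ from $\cD$ in the same way.

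The functions $f$ and $g$ are nonincreasing and have mean $1$. As $v$ is relevant, they are not both almost everywhere constant. By (S2) and maximality, $f(u)g(u')\le1$ when $u\sim u'$. By (S3) and \eqref{eq:opt},
\[
f(0)g(0)\le\frac{1.3M_{t-1}}{0.98M_t}\le1.4\cdot4^q.
\]
Proposition~\ref{prop:key} with $\gamma=0$ gives two separated initial intervals $E,E'$. Write their right endpoints as $x=p^q$ and $y=(p')^q$. Then $p+p'\le1$, so $xy\le4^{-q}$. We have
\[
\pi(E)\le2p^q,\qquad\pi(N(E))=\frac{1-(1-p)^q}{1+(1-p)^q}\ge\max\Bigl\{\frac p2,\ 1-2(1-p)^q\Bigr\},
\]
and similarly for $E'$. The proposition thus gives $1.4\cdot4^q\cdot4(pp')^q\ge pp'/4$, so $(4pp')^{q-1}\ge1/90$. As $q\ge28$, this forces $4pp'\ge0.84$, and hence $p,p'\in[0.3,0.7]$.

Using the proposition once more, we get $\int_Ef\,d\pi\ge1-4\cdot0.7^q$. Therefore
\[
\E(\alpha-x)_+=\int_x^1\mu(\cC_u)\,du\le2I\int_x^1f\,d\pi\le32\cdot0.7^q\mu(\cC)\le0.005\mu(\cC).
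\]
Now $\mu(\cC\cap\cH)\le\E[\alpha\mathbf 1_{\cH^v}]\le x\mu(\cH^v)+\E(\alpha-x)_+$. The same argument applies to $\cD$, which proves (a).

For (b), we have $\|\cC\|\,\|\cD\|'\ge3.92M_t\ge3\mu(\cC)\mu(\cD)$. It follows that $\mu(\cC\cap\cA)\ge\mu(\cC)/2$ and $\mu(\cD\cap\cB)\ge\mu(\cD)/2$. Hence $\|\cC\|\le3\mu(\cC\cap\cA)$ and $\|\cD\|'\le3\mu(\cB)$, and \eqref{eq:opt} gives $\mu(\cC\cap\cA)\ge\frac49\mu(\cA)$. Taking $\cH=\cA$ in (a), we obtain
\[
0.7^q\mu(\cA^v)\ge0.99\mu(\cC\cap\cA)\ge0.44\mu(\cA).
\]
This suffices, since $0.44\cdot0.7^{-q}\ge100t$. The proof for $\cB$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chrom} for $t\ge30$]
Let $\mu(\cF)\mu(\cG)\ge0.99M_t$, and let $(\cC,\cD)$ be an optimizer for $(\cF,\cG)$. By \eqref{eq:opt}, $\mu(\cC)\mu(\cD)\ge0.99M_t$. We will show that $\cC=\cD$ is an umvirate.

Fix a relevant vertex $v$, and take $x,y$ from Lemma~\ref{lem:optimizer}(a). Then $x\mu(\cC^v)\ge0.995\mu(\cC)$ and $y\mu(\cD^v)\ge0.995\mu(\cD)$. So $(\cC^v,\cD^v)$ is a $(t-1)$-chromatic pair with $\mu(\cC^v)\mu(\cD^v)\ge0.98M_{t-1}$. Applying Lemma~\ref{lem:optimizer}(b) to this pair, we find $q$ vertices $u\ne v$ such that
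\[
\mu(\cC^{vu})\ge100q\,\mu(\cC^v)\qquad\text{and}\qquad\mu(\cD^{vu})\ge100q\,\mu(\cD^v).
\]
Let $S_v$ be the set of $q$ edges joining $v$ to these vertices.

For $uv\in S_v$, let $\cH_u=\{F\in\cC:uv\notin F\}$. The pair $(\cH_u^{vu},\cD^{vu})$ is $(t-1)$-chromatic, because $u$ and $v$ could share one new color. Hence
\[
x\mu(\cH_u^v)\le x\mu(\cH_u^{vu})\le\frac{1.3M_{t-1}\,x}{100q\,\mu(\cD^v)}\le\frac{1.3M_{t-1}\,xy}{99.5q\,\mu(\cD)}\le\frac{0.02}q\,\mu(\cC).
\]
Apply Lemma~\ref{lem:optimizer}(a) to the union of the families $\cH_u$. It shows that all but $2.5\%$ of the members of $\cC$ contain $S_v$. The same holds for $\cD$.

Suppose that there are more than $t$ relevant vertices. Then some relevant vertex $v'\ne v$ has $vv'\notin S_v$, so $S_v\cup S_{v'}$ has $2q$ edges. At least $95\%$ of the members of each family contain all of them. Thus
\[
\mu(\cC^{vv'})\mu(\cD^{vv'})\ge0.95^2\cdot4^{2q}\cdot0.99M_t>3M_{t-2}.
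\]
This is impossible for a $(t-2)$-chromatic pair.

So there are exactly $t$ relevant vertices. Every member of either family must contain the complete graph on them, and therefore $\cC=\cD$ is an umvirate $\cT$. Let $\rho=\mu(\cF\cap\cT)/\mu(\cT)$ and $\rho'=\mu(\cG\cap\cT)/\mu(\cT)$. Then \eqref{eq:opt} gives
\[
4\mu(\cF)\mu(\cG)\le(1+\rho)(1+\rho')M_t,
\]
which proves the upper bound. If $\mu(\cF)\mu(\cG)\ge(1-\epsilon)M_t$, it also gives $\rho,\rho'\ge1-2\epsilon$. The upper bound then yields $\mu(\cF)\le\mu(\cT)/(1-2\epsilon)$, so
\[
\mu(\cF\triangle\cT)\le\Bigl(\frac1{1-2\epsilon}+1-2(1-2\epsilon)\Bigr)\mu(\cT)\le7\epsilon\,\mu(\cT).
\]
The same holds for $\cG$. This proves stability, and the case $\epsilon=0$ is uniqueness.
\end{proof}

\section{Further work}\label{sec:further}

Our estimates leave a factor of $1.299$ in Conjecture~\ref{conj:chrom} for $5\le t\le29$. We have not optimized the threshold $30$, but reaching $t=5$ by this route seems to require another idea. For $t=r+1$ we bound the smaller of the two densities exactly, while for their product Proposition~\ref{prop:hyperapprox}(a) loses a factor of $4/3$. We expect that this factor can be removed.

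A graph with chromatic number at least $t$ has a subgraph of minimum degree at least $t-1$. It is natural to ask whether this weaker property is already enough. Our proof of Lemma~\ref{lem:thresholds} relies on having a bounded number of color classes, so it does not apply.

\begin{problem}
Suppose that the intersection of any two members of a family of graphs has a subgraph of minimum degree at least $t-1$. Must the family have density at most $2^{-\binom t2}$?
\end{problem}

For $t=3$ this asks about cycle-intersecting families, whose density Gillott \cite{Gillott} has bounded away from $1/2$.

\begin{thebibliography}{10}

\bibitem{Problems}
R.~Baber et al., \emph{A collection of open problems in celebration of Imre Leader's 60th birthday}, arXiv:2310.18163.

\bibitem{BZ}
A.~Berger and Y.~Zhao, \emph{$K_4$-intersecting families of graphs}, J. Combin. Theory Ser. B (2023), arXiv:2103.12671.

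\bibitem{CGFS}
F.~R.~K. Chung, R.~L. Graham, P.~Frankl, and J.~B. Shearer, \emph{Some intersection theorems for ordered sets and graphs}, J. Combin. Theory Ser. A \textbf{43} (1986), 23--37.

\bibitem{EFF}
D.~Ellis, Y.~Filmus, and E.~Friedgut, \emph{Triangle-intersecting families of graphs}, J. Eur. Math. Soc. \textbf{14} (2012), 841--885.

\bibitem{FH}
Y.~Fang and H.~Huang, \emph{Extremal $K_t$-intersecting graph families for large $t$}, arXiv:2611.27793.

\bibitem{FR}
P.~Frankl and V.~R\"odl, \emph{Forbidden intersections}, Trans. Amer. Math. Soc. \textbf{300} (1987), 259--286.

\bibitem{Gillott}
B.~Gillott, \emph{A generalisation of the concentration-of-measure phenomenon with applications to intersection problems}, arXiv:2606.30351.

\bibitem{KNST}
A.~Kupavskii, F.~Noskov, G.~Sokolov, and N.~Terekhov, \emph{Families that intersect in an arithmetic progression}, arXiv:2610.26243.

\bibitem{MZ}
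N.~Mani and O.~Zhang, \emph{Tetrahedron-intersecting families of 3-uniform hypergraphs}, preprint, 2025.

\bibitem{Sason}
I.~Sason, \emph{On $H$-intersecting graph families and counting of homomorphisms}, arXiv:2501.02894.

\end{thebibliography}

\end{document}
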